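\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cok}{cok}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\FE}{\sim_{\mathrm{FE}}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mD}{\mathsf{D}}

\title{On Covers and Flow Equivalence of Sofic Shifts:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of the main results of Johansen's thesis on flow
equivalence of sofic shifts. The generalised Fischer cover is shown to be
canonical by a minimality property. The fiber products of sofic beta-shifts
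are classified by ordering the vertices of the Fischer cover. The
Bowen--Franks groups of the renewal systems of Hong and Shin are shown to be
cyclic by a reduction to forbidden words that cannot overlap. Additionally,
the flow classification of sofic beta-shifts, which in the thesis depends on
a conjecture of Boyle, is proved unconditionally.
\end{abstract}

\section{Introduction}

Franks \cite{franks} classified the irreducible shifts of finite type up to
flow equivalence, but no comparable result is available for sofic shifts.
Johansen's thesis \cite{thesis} approaches the problem in three largely
independent chapters, which also appeared as the papers
\cite{covers,beta,renewal}. Each chapter has its own main theorem, and the
aim here is to simplify the proofs of all three. No lemma from the thesis is
assumed. The applications drawn there from the three theorems are not
repeated.

Section \ref{sec_gfc} proves that the generalised left Fischer cover is
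canonical \cite[Theorem 3.12]{thesis}. The known proof uses Nasu's
decomposition of a conjugacy into bipartite codes and his bipartite Krieger
covers \cite{nasu}. Here, the cover is instead recognised as the smallest
subshift of the Krieger cover with two properties that every lifted conjugacy
preserves.

Section \ref{sec_beta} proves the classification theorem for sofic
beta-shifts \cite[Proposition 4.28 and Theorem 4.29]{thesis}. The known proof
goes through a case analysis of synchronizing words, a reduction to
$\beta<2$, and a series of amalgamations. These are replaced by one
monotonicity property and one move on a graph with four vertices.

Section \ref{sec_rs} computes the Bowen--Franks invariant on the class $H$ of
renewal systems \cite[Section 5.3.2]{thesis}. The Fischer covers, border
points, modular sums, and block matrix reductions of the known proof are not
needed.

Section \ref{sec_uncond} goes beyond the thesis and is not used in the other
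sections. It removes Boyle's conjecture from the classification of
beta-shifts, closing a gap that remains open in \cite{beta}.

\section{Background and notation}

Standard terminology is taken from \cite{lm}. The edge shift of a graph $E$
is written $\X_E$, and $\pi$ denotes the map that reads the labels of a path.
A cover is \emph{canonical} if every conjugacy $\varphi$ of sofic shifts
lifts to a unique conjugacy $\Phi$ of their covers with $\pi\Phi=\varphi\pi$.
Flow equivalence is written $\FE$, and it preserves the class of shifts of
finite type (SFTs). For a graph with adjacency matrix $T$, the
\emph{Bowen--Franks group} $\cok(\Id-T)$ and the \emph{determinant}
$\det(\Id-T)$ are flow invariants of the edge shift \cite{bf,ps}.

All flow equivalences below are obtained in the same way. Suppose that the
points of a shift space $X$ are cut into pieces of bounded length by a shift
invariant rule which only inspects a bounded neighbourhood of each position.
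Regard each piece, possibly together with a bounded amount of context, as a
letter. The resulting shift space is called a \emph{contraction} of $X$. It
is conjugate to the return map of the clopen set of points with a cut at $0$,
so it is flow equivalent to $X$. To \emph{glue} a letter to its neighbour
means to omit the cut between them.

\section{The generalised Fischer cover}\label{sec_gfc}

Let $X$ be sofic. For a right-ray $x^+$, let $P(x^+)$ be the set of left-rays
$y^-$ with $y^-x^+\in X$. These finitely many sets are the vertices of the
\emph{left Krieger cover} $K$, which has an edge labelled $a$ from
$\{y^-\mid y^-a\in Q\}$ to the vertex $Q$ whenever the former set is
non-empty. Thus $K$ is left-resolving, and the labels of the left-infinite
paths ending at $Q$ are exactly the elements of $Q$.

A vertex is \emph{indecomposable} if it is not the union of the vertices
properly contained in it. The \emph{generalised left Fischer cover} $G$ is
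the subgraph of $K$ induced by the vertices from which a path, possibly of
length $0$, leads to an indecomposable vertex.

The first lemma is due to Krieger \cite{krieger}; see also
\cite{kopra,thomsen}. A direct proof is included so that no part of the
argument is left to a citation.

\begin{lem}[Krieger]\label{lem_lift}
Every conjugacy $\varphi\colon X\to X'$ of sofic shifts lifts to a conjugacy
$\Phi\colon\X_K\to\X_{K'}$ of their left Krieger covers.
\end{lem}

\begin{proof}
For $x\in X$, let $\kappa(x)$ be the path labelled $x$ whose vertex at time
$i$ is $P(x_{[i,\infty)})$. A finite path labelled $w$ and ending at $P(x^+)$
occurs in $\kappa(x)$ when $x$ ends in $wx^+$, so $\kappa(X)$ is dense in
$\X_K$.

Let $\varphi$ and $\varphi^{-1}$ have memory and anticipation $r$. Suppose
that $x,\tilde x\in X$ agree on $[-r,3r)$ and that
$P(x_{[3r,\infty)})=P(\tilde x_{[3r,\infty)})$. Their images $y,\tilde y$
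agree on $[0,2r)$. Given $u\in P(y_{[0,\infty)})$, the point
$z=\varphi^{-1}(u.y_{[0,\infty)})$ agrees with $x$ on $[r,\infty)$. Hence
$z_{(-\infty,3r)}\tilde x_{[3r,\infty)}$ belongs to $X$. Its image agrees
with $\varphi(z)$ on $(-\infty,2r)$ and with $\tilde y$ on $[2r,\infty)$, so
it is $u.\tilde y_{[0,\infty)}$. By symmetry,
$P(y_{[0,\infty)})=P(\tilde y_{[0,\infty)})$.

There is therefore a sliding block code $\Phi$ with
$\Phi\kappa=\kappa\varphi$. By density, $\Phi$ maps $\X_K$ into $\X_{K'}$,
lifts $\varphi$, and is inverted by the code constructed from $\varphi^{-1}$.
\end{proof}

Write $\xi\approx\eta$ if two biinfinite paths agree from some time on. This
relation is preserved by conjugacies. Thomsen \cite{thomsen} uses such
asymptotic classes to study the Krieger cover, and the next lemma uses them
to single out $G$. Call a subshift of $\X_K$ \emph{saturated} if it is a
union of $\approx$-classes of $\X_K$.

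\begin{lem}\label{lem_smallest}
$\X_G$ is the smallest saturated subshift of $\X_K$ that $\pi$ maps onto $X$.
\end{lem}

\begin{proof}
A path ending in $G$ lies in $G$, so $\X_G$ is saturated. Every vertex is a
union of indecomposable vertices, so every left-ray belongs to one of these
and labels a path in $G$. By compactness, $\pi(\X_G)=X$.

Let $Z$ be saturated with $\pi(Z)=X$, and let $P=P(x^+)$ be indecomposable.
Choose $y^-\in P$ outside all vertices properly contained in $P$, lift
$y^-.x^+$ to a path in $Z$, and let $Q$ be its vertex at time $0$. Then
$y^-\in Q\subseteq P(x^+)$, so $Q=P$. By saturation, every finite path ending
at $P$ occurs in $Z$. Every finite path in $G$ can be continued to an
indecomposable vertex, so $\X_G\subseteq Z$.
\end{proof}

\begin{thm}[Johansen]
The generalised left Fischer cover is canonical.
\end{thm}

\begin{proof}
The lift in Lemma \ref{lem_lift} and its inverse preserve both properties in
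Lemma \ref{lem_smallest}, so the lift maps $\X_G$ onto $\X_{G'}$.

Two lifts differ by an automorphism $\theta$ of $\X_G$ with $\pi\theta=\pi$.
For $\xi\in\X_G$, the label $x=\pi(\xi)$ and the set
$W=\{\pi(\eta)\mid\eta\in\X_G,\ \eta\approx\xi\}$ are unchanged when $\xi$ is
replaced by $\theta(\xi)$. Since $G$ is left-resolving, the vertex of $\xi$
at time $i$ is
\[
\{y_{(-\infty,i)}\mid y\in W,\ y_{[i,\infty)}=x_{[i,\infty)}\}.
\]
Hence $x$ and $W$ determine $\xi$, and $\theta$ is the identity.
\end{proof}

\section{Flow equivalence of beta-shifts}\label{sec_beta}

For $\beta>1$, let $\tau(t)=\beta t-\lfloor\beta t\rfloor$ on $[0,1)$. The
language of the \emph{beta-shift} $\X_\beta$ consists of the words in the
digit sequences $(\lfloor\beta\tau^i(t)\rfloor)_{i\ge0}$. The
\emph{generating sequence} $g=g_1g_2\cdots$ is given by
\[
v_0=1,\qquad g_{i+1}=\lceil\beta v_i\rceil-1,\qquad
v_{i+1}=\beta v_i-g_{i+1}\in(0,1].
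\]
The number $v_i=\sum_{j\ge1}g_{i+j}\beta^{-j}$ and the tail
$g_{i+1}g_{i+2}\cdots$ determine each other. It is classical that $\X_\beta$
is sofic exactly when $g$ is eventually periodic, and an SFT exactly when $g$
is periodic \cite{parry,blanchard}. Assume that $g=g_1\cdots g_nw^\infty$
with $n\ge0$ and $p=|w|$ minimal. Let $S$ be the sum of the digits of $w$,
and note that $S>0$ because $v_n>0$.

\subsection{Fischer cover}

Let $F$ be the usual graph with vertices $v_0,\dots,v_{n+p-1}$ and edges
\[
v\xrightarrow{\ a\ }\min(1,\beta v-a),\qquad a\in\Z,\quad 0\le a<\beta v .
\]
The vertex $v_i$ emits a \emph{top edge} labelled $g_{i+1}$ to $v_{i+1}$,
where $v_{n+p}=v_n$, and $g_{i+1}$ \emph{return edges} to $v_0=1$. An edge
labelled $a$ from $v$ to $v'$ records that $\tau$ maps the points of $[0,v)$
with first digit $a$ onto $[0,v')$, so $F$ presents $\X_\beta$. It is
irreducible and right-resolving. It is follower-separated since the largest
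label starting at $v_i$ is $g_{i+1}g_{i+2}\cdots$. Hence it is the right
Fischer cover \cite[Corollary 3.3.19]{lm}.

The formula for the edges gives the following monotonicity:
\begin{equation}\label{eq_mono}
\text{if $u<v$ and $u\xrightarrow{a}u'$, then $v\xrightarrow{a}v'$ with
$u'<v'$ or $u'=v'=1$.}
\end{equation}
In particular, if two paths have the same label and different endpoints, then
one is strictly below the other at all times. \emph{The lower path avoids the
vertex $1$, so it consists of top edges.}

Let $\mu$ be the biinfinite path labelled $w^\infty$ around the circuit of
top edges.

\begin{lem}\label{lem_two}
If $n=0$, then $\pi$ is injective. If $n>0$, then there is a path $\lambda$
of period $p$ which has the same label as $\mu$ and lies strictly above it.
Any two left-infinite paths with the same label and different endpoints are
then corresponding left-rays of $\mu$ and $\lambda$, and $\pi$ is $2$ to $1$.
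\end{lem}

\begin{proof}
The lower of two such paths is a left-ray of $\mu$ avoiding $1$, which
requires $n>0$. It is determined by its label because $p$ is minimal.
Distinct left-infinite paths with the same label are at distinct vertices at
all sufficiently early times, so no three of them can share a label.

Let $n>0$. By \eqref{eq_mono}, a path that starts at $1$ at time $-k$ can
follow the label of $\mu$ and stays strictly above $\mu$. Let $\lambda$ be a
limit point of these paths as $k\to\infty$. Shifting $\lambda$ by $p$ cannot
give a third path with this label, so $\lambda$ has period $p$.
\end{proof}

\subsection{Fiber product}

The \emph{fiber product cover} $P$ is the maximal essential subgraph of the
graph whose vertices are the pairs of vertices of $F$ and whose edges are the
pairs of equally labelled edges. The group $\Z/2\Z$ acts by exchanging the
coordinates, and the diagonal is a copy of $F$.

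\begin{prop}\label{prop_normal}
If $n=0$, then $P=F$ and $\X_F$ is flow equivalent to the full $(S+1)$-shift.
If $n>0$, then $\X_P$ is equivariantly flow equivalent to the edge shift of
\[
T_N=\begin{pmatrix}N&1&0&0\\S&1&0&0\\S&0&1&0\\S&0&0&1\end{pmatrix}
\]
for every large $N$, where the action exchanges the last two vertices
together with their edges. The upper left $2\times2$ block corresponds to
$\X_F$.
\end{prop}

\begin{proof}
For $n=0$, use Lemma \ref{lem_two} and cut at the visits to $v_0$. For $n>0$,
the lemma shows that the off-diagonal vertices lie on the circuits
$(\mu,\lambda)$ and $(\lambda,\mu)$. By \eqref{eq_mono}, the edges leaving
such a vertex correspond to those leaving its lower coordinate. The top edge
continues along the circuit, and the return edges lead to $(1,1)$. Cut at the
visits to $(v_0,v_0)$, to $(v_n,v_n)$, and to one symmetric pair of
off-diagonal vertices. This gives $T_N$ with $N=g_1+\dots+g_n$.

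Now choose an edge $\gamma$ from the second vertex to the first, and glue it
to the edge before it. This replaces $\gamma$ by a loop at the first vertex
and a new edge from the second vertex to the first, so it turns $T_N$ into
$T_{N+1}$. All the cuts are invariant under the action.
\end{proof}

Boyle's conjecture \cite[Conjecture 4.14]{thesis} states that sofic shifts
whose right Fischer covers are $2$ to $1$ are flow equivalent exactly when
their fiber product covers are equivariantly flow equivalent.

\begin{thm}[Johansen]\label{thm_beta}
Let $\X_{\beta_1}$ and $\X_{\beta_2}$ be both SFTs or both strictly sofic.
The following are equivalent:
\begin{enumerate}
\item $S_1=S_2$.
\item $\X_{F_1}\FE\X_{F_2}$.
\item $\X_{P_1}\FE\X_{P_2}$.
\item $\X_{P_1}\FE\X_{P_2}$ by a flow equivalence commuting with the
$\Z/2\Z$ actions.
\end{enumerate}
These conditions hold if $\X_{\beta_1}\FE\X_{\beta_2}$, and the converse is
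true if Boyle's conjecture is.
\end{thm}

\begin{proof}
By Proposition \ref{prop_normal}, (1) implies the other conditions. The
matrices there show that $F$ has Bowen--Franks group $\Z/S\Z$ and determinant
$-S$, and that $P$ has Bowen--Franks group $\Z/S\Z\oplus\Z^2$ when $n>0$.
Hence each condition implies (1). Flow equivalent irreducible sofic shifts
have flow equivalent right Fischer covers
\cite[Proposition 3.2 and Theorem 3.3]{bce}, so $\X_{\beta_1}\FE\X_{\beta_2}$
implies (2). For the converse, Lemma \ref{lem_two} shows that $\pi$ is a
conjugacy in the SFT case and that the conjecture applies in the other.
\end{proof}

\section{Flow equivalence of renewal systems}\label{sec_rs}

The \emph{renewal system} $\X(L)$ consists of the biinfinite concatenations
of words from a finite list $L$. Hong and Shin \cite{hs} realised all
entropies of SFTs by renewal systems of finite type, and the class $H$ of
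\cite[Section 5.3.1]{thesis} is a slight enlargement of their class.

Take finitely many pairwise disjoint finite sets of letters: a set $E$ and,
for $1\le j\le m$, non-empty sets
$A_j,\tilde A_j,C_{j,2},\dots,C_{j,r_j},D_j$. Call the letters outside
$\bigcup_jD_j$ \emph{free}, and put
\begin{gather*}
U_j=A_jC_{j,2}\cdots C_{j,r_j},\qquad
V_j=\tilde A_jC_{j,2}\cdots C_{j,r_j},\\
L=\{\text{free letters}\}\cup\bigcup_j\,(U_jD_j\cup D_jV_j).
\end{gather*}
Every list in $H$ arises from such an $L$ by substituting words over pairwise
disjoint alphabets for the letters, where no free letter is replaced by a
proper power.\footnote{For the letters of $E$, this condition is implicit in
\cite{thesis}. Without it, the shift need not be an SFT, as the list
$\{00,1\}$ shows.} A word that is not a proper power occurs in its square
only as a prefix and a suffix, and three non-free letters are never adjacent.
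The substituted words can therefore be located from a bounded neighbourhood,
so $\X(L)$ is a contraction of the substituted system, and it suffices to
treat $L$.

\begin{lem}\label{lem_parse}
$\X(L)$ is flow equivalent to the SFT $Z$ over the alphabet $L$ whose
forbidden words are the sequences of free letters spelling a word of $U_j$,
followed by a symbol from $D_jV_j$.
\end{lem}

\begin{proof}
In a word from $\bigcup_j(U_j\cup V_j)$, the first letter and no other
belongs to $\bigcup_j(A_j\cup\tilde A_j)$. Hence two occurrences of such
words never overlap. In a point of $\X(L)$, glue each letter from $D_j$ to
the preceding word from $U_j$ if there is one, and otherwise to the following
word from $V_j$. Since $U_j\cap V_j=\emptyset$, no word is claimed twice, so
this cuts the point into words from $L$. A given sequence over $L$ is
recovered from its concatenation by this rule unless one of its terms from
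$D_jV_j$ is preceded by a word from $U_j$. By the absence of overlaps, such a
word can only be spelled by one-letter terms.
\end{proof}

The remaining computation is a matrix version of the familiar enumeration of
words avoiding non-overlapping patterns, cf.\ \cite{go}.

\begin{thm}[Johansen]
The renewal system generated by a list in $H$ is an SFT with cyclic
Bowen--Franks group. In the notation above, the group is $\Z/\Delta\Z$ and
the determinant is
\[
\Delta=1-|L|+\sum_{j=1}^m|U_j|\,|D_j|\,|V_j|.
\]
\end{thm}

\begin{proof}
Put $k_j=r_j+1$, $C_{j,1}=A_j$, $C_{j,k_j}=D_jV_j$, and $c_{j,i}=|C_{j,i}|$.
The sets $C_{j,i}$ are disjoint subsets of $L$, and the forbidden words of
$Z$ are those in $C_{j,1}\cdots C_{j,k_j}$. Thus $Z$ is conjugate to the edge
shift with a vertex $(j,i)$, $1\le i<k_j$, for the pasts ending in
$C_{j,1}\cdots C_{j,i}$, and a vertex $0$ for all other pasts. From $0$, the
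symbols in $C_{j,1}$ lead to $(j,1)$ for each $j$, and all others lead to
$0$. The same holds from $(j,i)$, except that the symbols in $C_{j,i+1}$ lead
to $(j,i+1)$, or are forbidden if $i+1=k_j$.

Let the adjacency matrix $T$ act on row vectors, use the basis $e=e_0$,
$f_{j,i}=e_{(j,i)}-e$, and set $f_{j,k_j}=-e$. Then
\[
e(\Id-T)=(1-|L|)e-\sum_jc_{j,1}f_{j,1},\qquad
f_{j,i}(\Id-T)=f_{j,i}-c_{j,i+1}f_{j,i+1}.
\]
The block belonging to the $f_{j,i}$ is unitriangular. Eliminating it
replaces $f_{j,1}$ by $-c_{j,2}\cdots c_{j,k_j}e$ and leaves the single entry
$1-|L|+\sum_j\prod_ic_{j,i}=\Delta$.
\end{proof}

\section{Beta-shifts without Boyle's conjecture}\label{sec_uncond}

Lemma \ref{lem_two} suggests that a strictly sofic beta-shift only has to
remember one bit while it follows $w^\infty$. This section introduces a model
for such shifts and classifies it by Franks's method of row and column
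additions through positive matrices \cite{franks}; see also \cite{boyle}. The
new point is that all these additions can be carried out on the sofic shift
itself.

\subsection{Marked graphs}

A \emph{marked graph} $\Gamma$ has a vertex $*$ with a distinguished loop
$t$, and a non-empty finite set $O$ of \emph{ordinary} vertices. Apart from
$t$, each edge into $*$ is marked as ending in $\mA$ or $\mB$, and each edge
out of $*$ is marked as starting in $\mC$ or $\mD$. The matrix $M$ of
$\Gamma$ has rows $O,\mC,\mD$ and columns $O,\mB,\mA$, in this order. Its
$(i,j)$ entry counts the edges other than $t$ from $i$ to $j$, less $1$ if
$i=j\in O$. Let $Y(M)$ be the set of biinfinite paths containing no word
\[
\alpha t^k\gamma,\qquad k\ge0,\quad
\alpha\text{ ending in }\mB,\quad\gamma\text{ starting in }\mD.
\]
The definition is symmetric under time reversal, which exchanges rows with
columns, $\mA$ with $\mC$, and $\mB$ with $\mD$.

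To obtain a presentation $\hat\Gamma$ of $Y(M)$, split $*$ into vertices
$\mB$ and $\mA$, each with a loop labelled $t$. Let the edges starting in
$\mD$ leave $\mA$, and let those starting in $\mC$ leave both vertices. If
$T$ is the adjacency matrix of $\hat\Gamma$, then $T-\Id$ is $M$ with row
$\mC$ added to row $\mD$. The Bowen--Franks group and determinant of
$\hat\Gamma$ are therefore $\cok M$ and $\det(-M)$. This pair is called the
\emph{invariant} of $\Gamma$.

Call $\Gamma$ \emph{admissible} if some ordinary vertex has a loop, all four
marks are used, and $Y(M)$ is irreducible and uses every vertex and edge.
This condition is also symmetric. It implies that $\hat\Gamma$ is
irreducible, because each vertex of $\hat\Gamma$ is the common endpoint of
all edges with some label other than $t$.

\begin{lem}\label{lem_moves}
Suppose that there is an edge $\alpha\ne t$ from $i$ to $j$. The flow class
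of $Y(M)$ is unchanged by adding to row $i$
\begin{itemize}
\item[(a)] row $j$, if $j\in O$ and $j\ne i$;
\item[(b)] row $\mC$, if $j=\mB$ and $i\ne\mC$;
\item[(c)] rows $\mC$ and $\mD$, if $j=\mA$ and $i\in O$.
\end{itemize}
If all entries of $M$ are positive, then any row may be added to any other.
The symmetric statements hold for columns.
\end{lem}

\begin{proof}
In each case $\alpha\alpha$ is not allowed, so $\alpha$ can be glued to the
edge after it. This replaces $\alpha$ by one edge $\alpha\gamma$ for each
$\gamma$ that may follow it. Let $\alpha\gamma$ start where $\alpha$ starts
and end where $\gamma$ ends, except that $\alpha t$ ends where $\alpha$ ends.
With these marks, a path in the new graph is allowed exactly when its
concatenation is, and the matrix changes as stated.

For positive $M$, it remains to add row $\mD$. It can be added to an ordinary
row $o$ by (c) followed by the inverse of (b). To add it to row $\mC$, add
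$\mD$ to $o$, add $o$ to $\mC$, subtract $\mD$ from $o$, and subtract $o$
from $\mC$. All the intermediate matrices are positive.
\end{proof}

\begin{lem}\label{lem_positive}
Let $\Gamma$ be admissible. Without changing the invariant or the flow class
of $Y(M)$, the matrix $M$ can be replaced by a positive matrix of any
sufficiently large size whose first column consists of ones.
\end{lem}

\begin{proof}
An ordinary vertex without loops can be \emph{eliminated} by gluing each
incoming edge to the next edge. This contracts both $Y(M)$ and
$\X_{\hat\Gamma}$ and preserves admissibility, so assume that $M\ge0$. Fix
$o\in O$. Whenever $M_{oj}>0$ with $j\ne o$, Lemma \ref{lem_moves} allows the
row or rows counting the edges that leave $j$ in $\hat\Gamma$ to be added to
row $o$. No entry decreases, and $\hat\Gamma$ is irreducible, so row $o$ can
be made positive. By symmetry, so can column $o$. Adding row $o$ to the other
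rows then makes $M$ positive.

Next, remove one edge from each entry, and add an ordinary vertex $z$ with
one edge from each old row and one edge to each old column. Eliminating $z$
restores the previous graph. With $z$ listed first and $J$ a matrix of ones,
the new matrix is
\[
\begin{pmatrix}-1&\mathbf 1^{\mathrm T}\\ \mathbf 1&M-J\end{pmatrix}.
\]
Add row $o$ twice to row $z$, and then add column $z$ to every other column.
Both steps are allowed by case (a) of Lemma \ref{lem_moves}. The result is
positive, one size larger, and has a first column of ones. Repeat as needed.
\end{proof}

\begin{prop}\label{prop_franks}
Admissible marked graphs with the same invariant define flow equivalent
shifts.
\end{prop}

\begin{proof}
For a square integer matrix $N$ with rows $N_i$, let $M(N,\rho)$ have first
row $(1,\rho)$ and further rows $(1,N_i+\rho)$, where the integer vector
$\rho$ is large enough to make all entries positive. This matrix has the same
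cokernel and determinant as $N$. By Lemma \ref{lem_positive}, the two given
matrices may be assumed to have this form and the same size.

Now apply Lemma \ref{lem_moves}. Adding the first column to another one
increases an entry of $\rho$, so the flow class depends only on $N$.
Additions among the other columns perform the same additions on $N$. If $N'$
is obtained by adding $N_j$ to $N_i$, then the corresponding addition in
$M(N,\rho)$ gives the same matrix as adding the first row of $M(N',\rho)$ to
its row $(1,N_i'+\rho)$. Hence the flow class is unchanged by all additions
and subtractions of rows and columns of $N$. These bring $N$ to its Smith
normal form with the sign of $\det N$ attached to the last entry, and that
matrix is determined by the size and the invariant.
\end{proof}

\subsection{Classification}

\begin{lem}\label{lem_model}
A strictly sofic beta-shift is flow equivalent to $Y(M)$ for an admissible
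marked graph with invariant $(\Z/S\Z,-S)$.
\end{lem}

\begin{proof}
Use the notation of Section \ref{sec_beta}. Let $u_\mB<u_\mA$ be the vertices
of $\mu$ and $\lambda$ between two copies of $w$. By Lemma \ref{lem_two} and
compactness, there is $\ell=mp>n+p$ such that every path labelled $w^m$ ends
at $u_\mB$ or $u_\mA$. Call an allowed word of length $\ell$ \emph{ordinary}
if it is not a factor of $g$. It does not label a path of top edges, so all
paths with this label have the same endpoint. A factor of $g$ of length
$\ell$, on the other hand, ends in $p+1$ consecutive letters of $w^\infty$.

Cut $x\in\X_\beta$ at $i$ when the window $x_{[i-\ell,i)}$ is ordinary or
equal to $w^m$. Along a stretch without ordinary windows, $x$ follows
$w^\infty$, so the pieces have bounded length. Let $\Gamma$ have the ordinary
words and $*=w^m$ as vertices. Its edges are the allowed words that extend
from one such window to the next. After the window $w^m$, either another $w$
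follows, or the first deviating letter completes an ordinary window. Since
$p$ is minimal, the only loop at $*$ is therefore $t=w^{m+1}$.

Any other edge into $*$ begins with an ordinary word, so it determines its
endpoint $u_\mA$ or $u_\mB$ in $F$; mark it accordingly. Mark an edge
$w^my\ne t$ by $\mC$ if $y$ can be read from $u_\mB$, and by $\mD$ otherwise.
In both cases, $y$ can be read from $u_\mA$, by \eqref{eq_mono} and the
choice of $m$.

Each vertex of $\hat\Gamma$ now determines a vertex of $F$. Each edge of
$\hat\Gamma$ determines a path between the corresponding vertices, labelled
by the letters after its first window. Concatenating these paths is inverse
to cutting a point of $\X_F$ where its label is cut and recording the windows
and vertices at the cuts. Hence $\X_{\hat\Gamma}$ is a contraction of $\X_F$,
and $Y(M)$ is a contraction of $\X_\beta$. The invariant is that of $F$.

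Both contractions are irreducible, and every vertex and edge of $\Gamma$
occurs in $Y(M)$. Since $\X_{\hat\Gamma}$ contains the loops at $\mA$ and
$\mB$, the marks $\mA$, $\mB$, and $\mC$ are used. So is $\mD$, because
$u_\mA$ and $u_\mB$ have different followers. Finally, $S>0$ implies that
$0^\ell$ is ordinary, and it carries the loop $0^{\ell+1}$.
\end{proof}

\begin{thm}\label{thm_uncond}
Two sofic beta-shifts are flow equivalent if and only if they are both SFTs
or both strictly sofic, and $S_1=S_2$.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{thm_beta} and the flow invariance of the
class of SFTs. Sufficiency follows from Lemma \ref{lem_two} and Proposition
\ref{prop_normal} for SFTs, and from Lemma \ref{lem_model} and Proposition
\ref{prop_franks} otherwise.
\end{proof}

\section{Perspectives}

The generating sequences $1(110)^\infty$ and $11(110)^\infty$ are given in
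\cite[Section 4.4]{thesis} as a pair whose flow equivalence could not be
decided. Both have $S=2$, so Theorem \ref{thm_uncond} shows that the two
shifts are flow equivalent. Boyle's conjecture itself is not proved here. The
argument depends on the fact that all ambiguity in the Fischer cover
originates in a single periodic orbit, and it would be interesting to know
how far Lemma \ref{lem_moves} extends when this orbit is replaced by a larger
subshift.

\end{document}
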